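# Lattice Focusing and the Capacity of WDM Fiber Channels with Four-Wave Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wavelength-division multiplexing (WDM) over a single span of optical fiber is studied as an interference channel with the complete Kerr nonlinearity, including four-wave mixing (FWM). Each receiver observes only its own band. A technique called *lattice focusing* is introduced: every transmitter rounds its waveform to the Gaussian integers, so that the nonlinear phase of the sum of all waveforms is always a multiple of $2\pi$. The price is an out-of-band power that does not grow with the launch power. For dispersion-free fiber, it is shown that any number of users simultaneously achieve the interference-free capacity up to a gap that vanishes at high power. This determines the sum capacity to within $o(1)$. In contrast, strictly bandlimited transmitters achieve an average pre-log of at most 1/2 if the out-of-band power at the fiber output stays bounded. The pre-log 1 is also achieved for the nonlinear Schrödinger (NLS) equation when the dispersion is polynomially small in the power, and for split-step models with any number of segments and a dense set of dispersion responses of arbitrary strength.

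**Index Terms:** Optical fiber, wavelength-division multiplexing, Kerr nonlinearity, four-wave mixing, interference channel, lattices.

## I. Introduction

The users of a WDM system occupy disjoint frequency bands, but the Kerr nonlinearity couples them through cross-phase modulation (XPM) and FWM. This interference grows faster than the signal, so the rates of standard schemes reach a maximum and then fall [1]. The maximum is known as the nonlinear Shannon limit. A long-standing question is whether the limit belongs to the channel or only to the schemes [2].

FWM is a particular obstacle. It moves power between bands and depends on the phases of independently encoded signals, so constraints on amplitudes do not remove it. It is strongest in dispersion-free fiber, where all mixing products are phase matched. We ask whether all users can have rates that grow without bound in its presence.

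### A. Capacity Estimates

Splett et al [3] model FWM as additive Gaussian noise and obtain a rate that peaks at a finite power. Tang [4] considers WDM over one span of dispersion-free fiber, which is the setting of Sec. III. He keeps the exact nonlinearity and uses Gaussian inputs, and his lower bound also peaks. Ho and Kahn [5] use constant-intensity modulation to neutralize self-phase modulation (SPM) and XPM. Their rates are then limited by FWM.

Taghavi et al [6] study a weakly nonlinear model. They find that joint detection of all bands removes the first-order loss, while the rate with single-band detection saturates. Agrell and Karlsson [7] show for a rudimentary WDM model that the high-power behavior depends on how the interferers act, and that unbounded growth is possible in that model. Secondini and Forestieri [2] obtain unbounded rates for other approximate models. They point out that a true nonlinear Shannon limit has not been demonstrated.

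Ghozlan and Kramer [8] introduce *interference focusing*, which is the starting point of our work. They delete the FWM terms and the dispersion within each band. They then restrict every user to rings on which the XPM phase is a multiple of $2\pi$. The rings are dense enough to give all users the pre-log 1. Ramachandran et al [9] and Ramachandran [10] bound the capacity region of a first-order perturbation model that also omits FWM.

For a single user with distributed noise, Kramer et al [11] prove the upper bound $\log(1+\mathrm{SNR})$ for the split-step model, and Sefidgaran and Yousefi [12] achieve the pre-log 1/2 when the number of segments is large. Both use a receiver that sees the entire simulated band. Kramer [13] shows for a dispersion-free model that distributed noise limits the power in a fixed band to the order of the square root of the launch power.

For the exact Kerr nonlinearity with single-band receivers, the published rates that we know of are bounded in the launch power.

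### B. Contributions and Organization

We extend interference focusing from the power of each user to the power of the *sum* of all users. Rings do not suffice for this purpose because they are not closed under addition. The Gaussian integers are closed under addition and have integer squared magnitudes. Waveforms with such values pass through the nonlinearity unchanged, in any combination. Our results are as follows.

- Without dispersion, all users achieve $\log(1+(P-\frac12)/N)$, where the launch power $P$ and noise power $N$ are in units of $2\pi/(\gamma L)$. Any out-of-band power above $\frac12$ per user suffices. An outer bound matches the sum rate to within $o(1)$.
- Some out-of-band power is necessary. Without it, the average pre-log is at most 1/2.
- With dispersion, all users achieve the pre-log 1 in two settings: the NLS equation with normalized dispersion at most $P^{-8}$, and split-step models with rational dispersion filters of any strength.

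As in [4] and [8], noise is added only at the receivers. We do not settle the NLS equation with a fixed non-zero dispersion.

Sec. II describes the models. Sec. III treats zero dispersion and Sec. IV treats non-zero dispersion. Sec. V discusses the scope of the results, and Sec. VI concludes.

### C. Notation

Logarithms are natural, and $\mathbb Z[i]=\mathbb Z+i\mathbb Z$. A *signal* is a function of $t$ with period $n$. We write $\langle f\rangle=\frac1n\int_0^n f(t)\,dt$ and $\|x\|^2=\langle|x|^2\rangle$. Primes denote derivatives in $t$. The letter $C$ denotes constants that may change from line to line and never depend on $n$, $P$ or the messages.

We use Bernstein's inequalities [14]. If $v$ has frequencies in $[-F,F]$, then the $L^p$ norm of $v'$ is at most $2\pi F$ times that of $v$ for $1\le p\le\infty$, and $|v(t+iy)|\le e^{2\pi F|y|}\sup|v|$.

## II. Fiber Models

Consider a lossless fiber with length $L$, dispersion coefficient $\beta_2$ and nonlinear coefficient $\gamma>0$. Each of $K$ users has a band of width $W$. We measure distance in units of $L$, time in units of $1/W$ and power in units of $2\pi/(\gamma L)$. The NLS equation becomes

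$$\frac{\partial A}{\partial z}=i\epsilon A''+2\pi i|A|^2A,\qquad 0\le z\le1 \tag{1}$$

where $\epsilon=-\beta_2LW^2/2$. No term of the nonlinearity is dropped. We use frames of integer length $n$ with periodic boundary conditions, and we let $n\to\infty$. The boundary conditions play no role when $\epsilon=0$.

Band $k$ is the span of the $n$ tones $e^{2\pi imt/n}$ with $(k-1)n<m\le kn$. There are no guard bands. Let $\Pi_k$ be the orthogonal projection onto band $k$, and let $\Pi=\sum_k\Pi_k$. Transmitter $k$ sends $x_k$, and the launched field is $A(0,\cdot)=\sum_kx_k$. Receiver $k$ observes

$$Y_k=\Pi_ky+Z_k,\qquad y=A(1,\cdot). \tag{2}$$

The Fourier coefficients of the $Z_k$ are independent circularly-symmetric complex Gaussian variables with variance $N/n$. Thus $N$ is the noise power per band.

We follow Slepian [15] and describe bandwidth by a limit on the out-of-band power, which we call *leakage*. We limit it at both ends of the fiber:

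$$\|x_k\|^2\le P,\qquad \|x_k-\Pi_kx_k\|^2\le Q,\qquad \|y-\Pi y\|^2\le Q'. \tag{3}$$

**Definition 1.** A code gives user $k$ at least $e^{nR_k}$ codewords such that (3) holds for every combination of codewords. The messages are independent and uniform. Transmitter $k$ knows only its own message, and receiver $k$ decodes this message from $Y_k$. The capacity region is the closure of the set of tuples $(R_1,\dots,R_K)$ for which codes with vanishing error probability exist along a sequence $n\to\infty$. Its points are called achievable. The pre-log of a rate $R(P)$ is $\lim_{P\to\infty}R(P)/\log P$ with $K,N,Q,Q'$ fixed.

Rates are in nats/s/Hz. Since $Q$ and $Q'$ are fixed, the leaked *fraction* of the power is $O(1/P)$. For comparison, modulating a fixed time-limited pulse leaks a constant fraction. Moreover, even if the entire remaining spectrum were observed at the same noise density, the output leakage could convey at most $Q'/N$ nats per unit time. The leakage is thus worth at most a constant as additional bandwidth.

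Table I lists the cases that we study.

**Table I: Models and Results**

| Model | Dispersion | Leakage $Q$ | Pre-log per user | Sec. |
|---|---|---|---|---|
| NLS | zero | $0$ | at most $1/2$ on average | III-A |
| NLS | zero | any $Q>1/2$ | $1$, with vanishing gap | III-B, III-C |
| NLS | $\lvert\epsilon\rvert\le P^{-8}$ | any $Q>1/2$ | $1$ | IV-B |
| split-step | rational, any strength | a constant | $1$ | IV-C |

## III. Zero Dispersion

For $\epsilon=0$, the solution of (1) is

$$y(t)=F(x(t)),\qquad F(v)=ve^{2\pi i|v|^2},\qquad x=\sum_kx_k. \tag{4}$$

We first show that strictly bandlimited transmitters lose at least half of the degrees of freedom. We then recover all of them by lattice focusing.

### A. Strictly Bandlimited Transmitters

**Theorem 2.** Let $\epsilon=0$, $Q=0$ and $P\ge1$. Every achievable tuple satisfies

$$\frac1K\sum_kR_k\le\frac12\log P+C \tag{5}$$

where $C$ depends only on $K$, $N$ and $Q'$.

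**Proof.** We show that the intensity must vary slowly, so that it carries little information.

*1) Intensity Variation:* Fix the messages. The signal $x$ has frequencies in $(0,K]$ and $\|x\|^2\le KP$. Define $g=|x|^2$, $\tilde y=\Pi y$ and $\ell=y-\tilde y$. We claim that

$$\langle|g'|\rangle\le C\sqrt P. \tag{6}$$

Let $M(t)=\max_{0\le\tau\le1}|g''(t+\tau)|$. Since $M(t)\le\int_t^{t+1}(|g''|+|g'''|)$, Bernstein's inequality gives $\langle M\rangle\le CP$. Define

$$\tau_0(t)=\tfrac15\,(P+M(t))^{-1/2},\qquad E=\{t:|g'(t)|\,\tau_0(t)\ge1\}.$$

For $0\le\tau\le\tau_0(t)$, the increment $\Delta_\tau=g(t+\tau)-g(t)$ is within $1/50$ of $\tau g'(t)$. For $t\in E$ we therefore have

$$\frac1{\tau_0}\int_0^{\tau_0}|e^{2\pi i\Delta_\tau}-1|\,d\tau\ \ge\ 1-\left|\frac1{\tau_0}\int_0^{\tau_0}e^{2\pi i\tau g'(t)}d\tau\right|-\frac\pi{25}\ \ge\ 1-\frac1\pi-\frac\pi{25}\ >\ \frac12. \tag{7}$$

Next, let $w=|x'|+|\tilde y'|$, so that $\|w\|\le C\sqrt P$. From (4) we have

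$$\begin{aligned}|x(t)|\,|e^{2\pi i\Delta_\tau}-1|&\le|y(t+\tau)-y(t)|+|x(t+\tau)-x(t)|\\&\le|\ell(t)|+|\ell(t+\tau)|+\int_t^{t+\tau}w.\end{aligned}$$

Define $\mathcal Mf(t)=\sup_{0<\tau\le1}\frac1\tau\int_t^{t+\tau}|f|$. Averaging over $\tau\in[0,\tau_0]$ and using (7) gives

$$\tfrac12|x|\le|\ell|+\mathcal M\ell+P^{-1/2}\mathcal Mw\qquad\text{on }E.$$

The Hardy–Littlewood maximal theorem [16] states that $\|\mathcal Mf\|\le C\|f\|$ with an absolute constant. Since $\|\ell\|^2\le Q'$, we obtain $\|x1_E\|\le C$. Hence

$$\langle|g'|\rangle\overset{(a)}{\le}\langle1/\tau_0\rangle+2\|x1_E\|\,\|x'\|\overset{(b)}{\le}5\sqrt{P+\langle M\rangle}+C\sqrt P$$

where $(a)$ uses $|g'|<1/\tau_0$ outside $E$ and $|g'|\le2|x||x'|$ on $E$, and $(b)$ uses Jensen's inequality. This proves (6).

*2) Output Entropy:* Let the receivers cooperate. Define $J=Kn$, $t_j=\theta+j/K$ and $V_j=\sum_kY_k(t_j)$ for $0\le j<J$. For every $\theta$, these samples determine $Y_1,\dots,Y_K$, and their noise terms are independent with variance $KN$. We also have $\frac1J\sum_j|x(t_j)|^2=\|x\|^2$. By averaging over $\theta\in[0,1/K)$, we can fix $\theta$ such that $\frac1J\sum_j\mathbb E|\ell(t_j)|^2\le Q'$.

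Write $V_j=y(t_j)+D_j$. Then $\frac1J\sum_j\mathbb E|D_j|^2\le Q'+KN$ and

$$\big||V_j|^2-g(t_j)\big|\le2|x(t_j)||D_j|+|D_j|^2.$$

The Cauchy–Schwarz inequality and (6) now give

$$\frac1J\sum_{j\ge1}\mathbb E\big||V_j|^2-|V_{j-1}|^2\big|\le C\sqrt P. \tag{8}$$

Moreover, we have

$$h(V_j|V_{j-1})\overset{(a)}{\le}\log\pi+h\big(|V_j|^2-|V_{j-1}|^2\big)\overset{(b)}{\le}\log\Big(2\pi e\,\mathbb E\big||V_j|^2-|V_{j-1}|^2\big|\Big)$$

where $(a)$ holds because a phase has entropy at most $\log2\pi$, and $(b)$ holds because the Laplace density maximizes entropy for a given first absolute moment.

Since $\mathbb E|V_0|^2\le JKP+KN$, we have $h(V_0)\le O(\log n)$ for fixed $P$. The chain rule, Jensen's inequality and (8) show that the entropy of all samples is at most $J(\frac12\log P+C)+O(\log n)$. Their entropy given the messages is $J\log(\pi eKN)$. Fano's inequality gives (5). ∎

### B. Lattice Focusing

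The ring constraint of [8] makes each $|x_k|^2$ an integer. This does not control FWM: the values $x_1=1$ and $x_2=e^{i\pi/4}$ give $|x_1+x_2|^2=2+\sqrt2$. We instead require

$$x_k(t)\in\mathbb Z[i]\qquad\text{for all }t\text{ and }k. \tag{9}$$

Then $x(t)\in\mathbb Z[i]$, so $|x(t)|^2$ is an integer and (4) reduces to

$$y=\sum_kx_k. \tag{10}$$

SPM, XPM and FWM have all disappeared, and no transmitter needs to know another user's message.

It remains to meet (9) with little leakage and without disturbing the other bands. We use natural-sampling pulse-width modulation [17]. For a real signal $u$ and a positive integer $r$, define

$$[u]_r(t)=\lfloor u(t)+rt\rfloor-\lfloor rt\rfloor. \tag{11}$$

This signal switches rapidly between the two integers adjacent to $u(t)$. For complex $s$, define $[s]_r=[\operatorname{Re}s]_r+i[\operatorname{Im}s]_r$. The following lemma is proved in Appendix A.

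**Lemma 3.** Let $s$ have frequencies in $[-K,K]$ and satisfy $|s|\le a$, where $a\ge1$. Let $r\ge20Ka$ and $q=[s]_r-s$. Then $|q|\le\sqrt2$ and

$$\|q\|^2\le\frac12+\frac{20\pi Ka}r,\qquad\|\Pi q\|\le2e^{-r/(7K)}. \tag{12}$$

The total variation of $[s]_r$ over one frame is at most $4rn$.

**Theorem 4 (Lattice Focusing).** Let $\epsilon=0$, $P>1/2$, $Q>1/2$ and $Q'\ge K^2Q$. For every $K$ and $N$, all users simultaneously achieve

$$R_k=\log\left(1+\frac{P-1/2}N\right). \tag{13}$$

**Proof.** Fix $0<P_1<P-1/2$, $R<\log(1+P_1/N)$ and $\delta>0$. For every large $n$, the Gaussian channel $Y_k=s_k+Z_k$ on band $k$ has a code with rate $R$, power $\|s_k\|^2\le P_1$ and error probability at most $\delta$. Fix such an $n$. There are finitely many codewords, so they are all bounded by some $a\ge1$.

Transmitter $k$ sends $x_k=[s_k]_r=s_k+q_k$. We have

$$\begin{aligned}\|x_k\|^2&\le P_1+\|q_k\|^2+2\sqrt{P_1}\,\|\Pi q_k\|,\\ \|x_k-\Pi_kx_k\|&\le\|q_k\|,\\ \|y-\Pi y\|&\le\sum_k\|q_k\|\end{aligned}$$

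where the last line uses (10). By (12), the constraints (3) hold for large $r$. Again by (10), we have

$$Y_k=s_k+\Pi_k\sum_lq_l+Z_k. \tag{14}$$

The middle term tends to zero as $r\to\infty$, uniformly over the messages. For fixed $n$, the law of $Y_k$ given the messages thus tends in total variation to that of $s_k+Z_k$. The original decoder therefore has error probability at most $2\delta$ for large $r$. ∎

We remark that Lemma 3 remains valid with $K$ replaced by any larger number. The rounding error can thus be driven out of any prescribed finite band.

### C. Outer Bound

**Theorem 5.** Let $\bar P=(\sqrt P+\sqrt{KQ})^2$. For every $\epsilon$, every achievable tuple satisfies

$$\frac1K\sum_kR_k\le\log\left(1+\frac{\bar P}N\right),\qquad R_k\le\log\left(1+\frac{K\bar P}N\right). \tag{15}$$

**Proof.** We have

$$\|y\|\overset{(a)}{=}\Big\|\sum_kx_k\Big\|\le\Big\|\sum_k\Pi_kx_k\Big\|+K\sqrt Q\overset{(b)}{\le}\sqrt{KP}+K\sqrt Q=\sqrt{K\bar P}$$

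where $(a)$ holds because the fiber conserves energy and $(b)$ holds because the bands are orthogonal. Now apply the converse for the Gaussian channel, first to all $Kn$ received coefficients and then to the $n$ coefficients of band $k$. ∎

The first bound in (15) exceeds (13) by at most $\log(\bar P/(P-1/2))$. This gap does not depend on $N$ and vanishes as $P\to\infty$. Under the conditions of Theorem 4, the sum capacity is therefore

$$C_{\rm sum}=K\log(1+P/N)+o(1). \tag{16}$$

The second bound in (15) shows that no user can exceed the pre-log 1. Thus $(1,\dots,1)$ is the maximal pre-log tuple, and this channel has no nonlinear Shannon limit.

## IV. Non-Zero Dispersion

### A. Codes with a Peak Constraint

We need codes whose peak amplitude does not grow with $n$ and which tolerate a bounded distortion. Let $\mathcal S_k(a)$ be the set of signals $s$ in band $k$ with $|s(t)|\le a$ for all $t$. The following lemma is proved in Appendix B.

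**Lemma 6.** Suppose that for every $n$ each transmitter has a map $s_k\mapsto x_k$ on $\mathcal S_k(a)$. Suppose that for all choices of $s_1,\dots,s_K$ the constraints (3) hold and

$$\|\Pi_ky-Hs_k\|\le D,\qquad k=1,\dots,K$$

where $H$ is a fixed all-pass filter. Then all users simultaneously achieve

$$R_k=\log\frac{a^2}{4e^3(D+\sqrt N)^2} \tag{17}$$

whenever this number is positive.

### B. The NLS Equation with Weak Dispersion

The waveforms of Sec. III-B have jumps, and dispersion spreads them. We therefore smooth the jumps and use a stability estimate. The estimate must be uniform in $n$ and polynomial in the amplitude, whereas a direct use of Gronwall's inequality loses a factor exponential in the power. The following lemma is proved in Appendix C.

**Lemma 7.** There are absolute constants $c,C>0$ with the following property. Let $x=A(0,\cdot)$ have frequencies in $[-\Omega,\Omega]$ and satisfy $|x|\le b$, where $b\ge1$. If $|\epsilon|\Omega^2b^4\le c$, then the solution of (1) satisfies

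$$\sup_t|A(1,t)-F(x(t))|\le C|\epsilon|\Omega^2b^7. \tag{18}$$

**Theorem 8.** Fix $K$, $N$, $Q>1/2$ and $Q'\ge K^2Q$. If $|\epsilon|\le P^{-8}$, then all users simultaneously achieve

$$R_k=\log(P/N)-\log(4e^3)-o(1) \tag{19}$$

as $P\to\infty$, uniformly in $\epsilon$.

**Proof.** Fix $Q_1\in(1/2,Q)$ and set $a=\sqrt P-\sqrt Q$. Choose $r=\lceil c_1a\rceil$, where the constant $c_1\ge20K$ is so large that (12) gives $\|q\|^2\le Q_1$.

Let $\rho$ be a Schwartz function whose Fourier transform has values in $[0,1]$, equals 1 on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. Define $\Omega=P^{2.1}$ and $\rho_\Omega(t)=\Omega\rho(\Omega t)$. For $s_k\in\mathcal S_k(a)$, transmitter $k$ sends

$$x_k=[s_k]_r\star\rho_\Omega=s_k+q_k\star\rho_\Omega$$

where $\star$ is convolution and the second equality holds for $\Omega\ge2K$. Since $\|q_k\star\rho_\Omega\|^2\le Q_1$, the first two constraints in (3) hold.

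Let $\xi=\sum_k[s_k]_r$, so that $F(\xi)=\xi$ and $x=\xi\star\rho_\Omega$. Both $|\xi|$ and $|x|$ are at most $b=C\sqrt P$. The variation bound of Lemma 3 gives

$$\langle|x-\xi|\rangle\le\frac{4Kr}\Omega\int|t\rho(t)|\,dt\le\frac{Cb}\Omega.$$

On the disc of radius $b$, the map $F$ is bounded by $b$ and has Lipschitz constant at most $1+4\pi b^2$. We thus have

$$\|F(x)-\xi\|^2\le2b\,(1+4\pi b^2)\,\langle|x-\xi|\rangle\le\frac{Cb^4}\Omega=O(P^{-0.1}).$$

For large $P$, Lemma 7 applies and gives

$$\|y-F(x)\|\le CP^{-8+4.2+3.5}=O(P^{-0.3}).$$

Hence $\|y-\xi\|\to0$, uniformly in $n$ and in the signals $s_k$. It follows that

$$\begin{aligned}\|y-\Pi y\|&\le K\sqrt{Q_1}+o(1),\\ \|\Pi_ky-s_k\|&\le2Ke^{-r/(7K)}+o(1)=o(1).\end{aligned}$$

The first line gives the last constraint in (3) for large $P$. The second line and Lemma 6 give (19). ∎

For a given small $\epsilon\ne0$ of either sign, the choice $P=|\epsilon|^{-1/8}$ gives every user the rate $\frac18\log(1/|\epsilon|)-O(1)$ at a fixed noise level. The NLS equation therefore admits no finite limit on the symmetric rate that is independent of the dispersion. We have not optimized the exponent 8.

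### C. Split-Step Models with Strong Dispersion

Consider next the split-step model [11] with $S$ segments and an integer sampling rate $B\ge2K$. A signal is now the vector of its $Bn$ samples, and $\langle\cdot\rangle$ is the sample average. The bands, the receivers (2) and the constraints (3) are defined as before. Segment $\sigma$ performs

$$v\mapsto H_\sigma\big(v\,e^{2\pi i|v|^2/S}\big),\qquad\sigma=1,\dots,S \tag{20}$$

where the exponential acts on each sample and $H_\sigma$ is a circular all-pass filter with $B$-periodic frequency response $H_\sigma(f)$. Theorem 5 and Lemma 6 hold with the same proofs.

The signal must now be on the lattice at the input of *every* segment. This is possible for the following filters.

**Definition 9.** An all-pass filter is *rational* if $H(f)=\bar p(f)/p(f)$, where $p(f)=\sum_lp[l]e^{-2\pi ilf/B}$ has finitely many taps $p[l]\in\mathbb Z[i]$ and no real zeros. Here $\bar p(f)$ is the complex conjugate of $p(f)$.

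**Theorem 10.** Suppose every $H_\sigma=\bar p_\sigma/p_\sigma$ is rational. Define $p=p_1\cdots p_S$ and

$$Q_0=\frac{S^2}2\max_f|p(f)|^2.$$

If $Q\ge Q_0$ and $Q'\ge K^2Q$, then for large $P$ all users simultaneously achieve

$$R_k=\log\frac{(\sqrt P-\sqrt{Q_0})^2}{4e^3(K\sqrt{Q_0}+\sqrt N)^2}=\log P-O(1). \tag{21}$$

The maximal pre-log tuple is thus $(1,\dots,1)$.

**Proof.** We identify frequency responses with circular filters. The filter $p$ is invertible because it has no real zeros. Given $s_k\in\mathcal S_k(a)$ with $a=\sqrt P-\sqrt{Q_0}$, transmitter $k$ rounds each sample of $p^{-1}s_k/S$ to a nearest Gaussian integer. Call the result $c_k$. The transmitter sends $x_k=S\,p\,c_k$, which is a point of a convolutional lattice, cf. [18]. Each rounding error has squared magnitude at most $1/2$, so $\|x_k-s_k\|^2\le Q_0$.

Let $c=\sum_kc_k$. We claim that the input of segment $\sigma$ is

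$$v_\sigma=S\,\bar p_1\cdots\bar p_{\sigma-1}\,p_\sigma\cdots p_S\,c. \tag{22}$$

This holds for $\sigma=1$. Suppose it holds for some $\sigma$. All filters in (22) have taps in $\mathbb Z[i]$, so the samples of $v_\sigma$ lie in $S\,\mathbb Z[i]$. Hence $|v_\sigma|^2/S$ is integer valued, and the nonlinear step in (20) does nothing. The linear step replaces $p_\sigma$ by $\bar p_\sigma$, which proves (22) for $\sigma+1$.

We conclude that $y=H\sum_kx_k$ with $H=H_1\cdots H_S$. Since $H$ is all-pass and commutes with the $\Pi_k$, the constraints (3) hold and $\|\Pi_ky-Hs_k\|\le K\sqrt{Q_0}$. Lemma 6 gives (21), and Theorem 5 gives the converse. ∎

*Example:* Discretize the linear part of (1) by second differences in time and the Crank–Nicolson rule in distance. This gives

$$H_\sigma(f)=\frac{1-i\alpha\,(2-2\cos(2\pi f/B))}{1+i\alpha\,(2-2\cos(2\pi f/B))},\qquad\alpha=\frac{\epsilon B^2}{2S}.$$

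If $\alpha=m_1/m_2$ with integers $m_1$ and $m_2\ne0$, then we may use the taps $p_\sigma[0]=m_2+2im_1$ and $p_\sigma[\pm1]=-im_1$. Theorem 10 thus applies for *every rational* $\epsilon$, however large, and for every $B$ and $S$.

More generally, let $H=e^{i\theta}$, where $\theta$ is real, continuous and $B$-periodic. The quadratic phase of the split-step Fourier method on $[-B/2,B/2]$ is of this type. Approximate $e^{-i\theta/2}$ uniformly by a trigonometric polynomial with coefficients in $\mathbb Q+i\mathbb Q$, and clear denominators to obtain $p$. Then $\bar p/p$ approximates $H$ uniformly. Every such dispersion response is therefore arbitrarily close to one for which all users achieve the pre-log 1.

## V. Discussion

Lattice focusing shares one feature with lattice alignment for linear interference channels [19]: both use closure under addition. Alignment makes the sum of the interferers small enough to be decoded. Focusing makes the sum of all signals a fixed point of the nonlinearity, and nothing is decoded except the desired message. As with the rings of [8], the lattice spacing is independent of $P$, so the constraint costs no pre-log.

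The method has demanding requirements. The transmitters must know $\gamma L$ and share an optical phase reference, and their modulators must be much faster than the symbol rate. The power unit is large: for $\gamma L=26\ \mathrm W^{-1}$, the leakage $\pi/(\gamma L)$ is about 0.12 W. The field is also broadband inside the span and refocuses only at its end. Our rates are normalized by the bandwidth at the two ends, and not by the largest bandwidth along the fiber as proposed in [11]. Finally, the results do not extend to distributed noise of fixed power, for which [13] rules out the pre-log 1 in a dispersion-free model.

Two questions remain open for our model. The first is the pre-log for $0<Q\le1/2$, between Theorems 2 and 4. The second is the pre-log of (1) for fixed $\epsilon\ne0$. Theorem 10 does not answer it because $Q_0$ grows as the discretization is refined. However, the theorem shows that an upper bound with pre-log below 1, valid for every fixed leakage, cannot hold for all split-step discretizations.

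## VI. Conclusion

We studied the WDM interference channel without discarding FWM. Restricting the waveforms to the Gaussian integers focuses the nonlinear phase of their sum on one point and makes dispersion-free fiber linear for any number of independent users. We determined the sum capacity to within a vanishing gap, given a leakage that does not depend on the launch power. We showed that at least half of the pre-log is lost if the transmitters may not leak at all. The full pre-log persists for the NLS equation with weak dispersion and for split-step models with rational dispersion of any strength.

## Appendix A: Rounding by Pulse-Width Modulation

We prove Lemma 3. Let $u$ be the real or imaginary part of $s$, and let $\{\cdot\}$ denote the fractional part. The error of (11) is

$$q_u=[u]_r-u=\{rt\}-\{u+rt\}$$

so $|q_u|<1$. Since $|u'|\le2\pi Ka<r$, both floors in (11) are non-decreasing. Each increases by $rn$ over a frame, which gives the variation bound.

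Let $\eta=2\pi Ka/r<1/2$. On the interval $[j/r,(j+1)/r)$, write $\theta=rt-j$ and $u_0=u(j/r)$. Then $[u]_r=\lfloor u+\theta\rfloor$ and $|u-u_0|\le\eta$. We have $\lfloor u+\theta\rfloor=\lfloor u_0+\theta\rfloor$ outside a set of $\theta$ of measure at most $2\eta$. Moreover, $|\lfloor u_0+\theta\rfloor-u_0|\le1$ and

$$\int_0^1(\lfloor u_0+\theta\rfloor-u_0)^2\,d\theta=\{u_0\}(1-\{u_0\})\le\tfrac14.$$

The mean of $q_u^2$ on the interval is thus at most $2\eta+\frac14+2\eta+\eta^2\le\frac14+5\eta$. Adding the two quadratures gives the first bound in (12).

For the second bound, let $\Pi_0$ project onto the frequencies in $[-K,K]$. The Fourier series of the sawtooth gives

$$q_u=\sum_{m\ge1}\frac{\operatorname{Im}g_m-\sin(2\pi mrt)}{\pi m},\qquad g_m=e^{2\pi im(u+rt)}$$

with bounded convergence almost everywhere. The projection $\Pi_0$ removes the sines because $r>K$. Set $y_0=1/(2\pi K)$ and $\lambda=r/(7K)$. Bernstein's inequality gives $|u(t+iy_0)|\le ea$, and therefore

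$$|g_m(t+iy_0)|\le e^{m(2\pi ea-r/K)}\le e^{-m\lambda}$$

where we used $r\ge20Ka$. The shift by $iy_0$ multiplies the Fourier coefficient at frequency $f$ by $e^{-2\pi fy_0}$, which is at least $1/e$ for $f\le K$. Hence $\|\Pi_0g_m\|\le e^{1-m\lambda}$. Since $\Pi_0$ commutes with conjugation and $\lambda\ge20/7$, we have

$$\|\Pi_0q_u\|\le\frac e\pi\cdot\frac{e^{-\lambda}}{1-e^{-\lambda}}\le e^{-\lambda}.$$

Adding the two quadratures completes the proof. ∎

## Appendix B: Packing Peak-Limited Signals

We prove Lemma 6 by using Shannon's triangular filter [20, Sec. 26]. A frequency shift reduces the problem to band 1. Let $n=2\nu-1$ and

$$G(t)=\sum_{m=1}^ng_me^{2\pi imt/n},\qquad g_m=1-\frac{|m-\nu|}\nu.$$

Then $|G|$ is a Fejér kernel of degree $\nu-1<n$, so $\sum_{j=0}^{n-1}|G(t-j)|=n$. The signal $s(t)=\frac1n\sum_jc_jG(t-j)$ thus lies in $\mathcal S_1(a)$ whenever all $|c_j|\le a$.

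The map from the $c_j$ to the Fourier coefficients of $s$ is a unitary map followed by the diagonal matrix with entries $g_m/\sqrt n$. Since $\prod_mg_m=(\nu!/\nu^\nu)^2\ge e^{-(n+1)}$, the volume of $\mathcal S_1(a)$ in $\mathbb C^n$ is at least $(\pi a^2/n)^ne^{-2(n+1)}$.

A ball of radius $d$ has volume $(\pi d^2)^n/n!\le(\pi ed^2/n)^n$. The balls of radius $d$ around a maximal $d$-separated subset cover $\mathcal S_1(a)$. Such a subset therefore has at least

$$e^{-2}\left(\frac{a^2}{e^3d^2}\right)^n$$

points, and we use it as the codebook. If $d>2(D+\sqrt N)$, then minimum-distance decoding succeeds with probability tending to 1, because $\|Z_k\|\to\sqrt N$ in probability. This proves (17). ∎

## Appendix C: Stability Under Weak Dispersion

We prove Lemma 7. We use Grenier's representation by a complex amplitude and a real phase [21], a uniform frequency decomposition as in [22], and exponential weights in the manner of [23]. All constants in this appendix are absolute.

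Rescaling time replaces $\epsilon$ by $\epsilon\Omega^2$, so we may assume $\Omega=1$. The period is irrelevant below. Let $\mu=|\epsilon|b^4\le c\le1$. We look for a solution

$$A=b\,u\,e^{ib^2\phi},\qquad\phi(z,t)=2\pi\int_0^z|u(\zeta,t)|^2d\zeta.$$

With $v=\phi'$, equation (1) becomes

$$\frac{\partial u}{\partial z}=i\epsilon u''-\epsilon b^2(2vu'+uv')-i\epsilon b^4v^2u,\qquad\frac{\partial v}{\partial z}=2\pi(\bar uu'+u\bar u') \tag{23}$$

with initial values $u_{\rm in}=x/b$ and $v=0$.

*1) The Norm:* Let $\chi$ be a smooth even function supported in $(-1,1)$ with $\sum_{m\in\mathbb Z}\chi(f-m)=1$. Let $u_m$ be the result of filtering $u$ in $t$ with the response $\chi(f-m)$. Define

$$\|u\|_*=\sum_m\ \max_{0\le z\le1}\ e^{(2-z)|m|}\sup_t|u_m(z,t)|.$$

The continuous periodic functions with finite norm form a Banach space. We have $\sup|u|\le\|u\|_*=\|\bar u\|_*$.

Let $U(z)$ be the filter with response $e^{-4\pi^2i\epsilon zf^2}$. On $[m-1,m+1]$, this response is the product of a constant phase, a delay and $e^{-4\pi^2i\epsilon z(f-m)^2}$. After a smooth cutoff, the last factor has an impulse response with bounded $L^1$ norm. The filters $\chi(f-m)$ also have this property. Together with Bernstein's inequality, this gives

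$$\sup|U(z)u_m|\le C\sup|u_m|,\qquad\sup|u_m'|\le2\pi(|m|+1)\sup|u_m|. \tag{24}$$

*2) Product Bounds:* Define $\mathcal Jf(z)=\int_0^zU(z-\zeta)f(\zeta)\,d\zeta$, and let $\mathcal J_0$ be the same integral without $U$. We claim that

$$\|uw\|_*\le C\|u\|_*\|w\|_*,\qquad\|\mathcal Ju\|_*\le C\|u\|_*,\qquad\|\mathcal J(uw')\|_*\le C\|u\|_*\|w\|_* \tag{25}$$

and that the same bounds hold for $\mathcal J_0$.

The product $u_jw_l$ contributes to component $m$ only if $|m-j-l|\le2$. In that case $\kappa=|j|+|l|-|m|\ge-2$, which gives the first bound. The second bound follows from (24) because the weights decrease with $z$.

For the third bound, let $\alpha_j$ and $\beta_l$ be the summands of $\|u\|_*$ and $\|w\|_*$. By (24), the pair $(j,l)$ contributes to summand $m$ at most

$$C\alpha_j\beta_l\,(|l|+1)\max_z\int_0^ze^{-(z-\zeta)|m|}e^{-(2-\zeta)\kappa}\,d\zeta\ \overset{(a)}{\le}\ C\alpha_j\beta_l\,\frac{|l|+1}{|m|+1}\,e^{-\kappa}\ \overset{(b)}{\le}\ C\alpha_j\beta_l.$$

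Step $(a)$ uses $e^{-(2-\zeta)\kappa}\le e^{2-\kappa}$ and $\int_0^ze^{-(z-\zeta)|m|}d\zeta\le2/(|m|+1)$. Step $(b)$ uses $|l|+1\le(|m|+1)(1+|\kappa|)$ and $\kappa\ge-2$. Each pair contributes to at most five values of $m$, which proves (25).

*3) Fixed Point:* The system (23) is equivalent to

$$u=Uu_{\rm in}-\epsilon b^2\mathcal J(2vu'+uv')-i\epsilon b^4\mathcal J(v^2u),\qquad v=2\pi\mathcal J_0(\bar uu'+u\bar u'). \tag{26}$$

The signal $u_{\rm in}$ is bounded by 1 and has only the components $|m|\le1$. Hence $\|Uu_{\rm in}\|_*\le C_0$ for an absolute constant $C_0$.

Substitute the second equation of (26) into the first. By (25), the two correction terms are bounded real-multilinear expressions in $u$ of degrees 3 and 5, with norms at most $C\mu$. For small $c$, the right-hand side is therefore a contraction of the ball $\|u\|_*\le2C_0$. Its fixed point satisfies $\|u-Uu_{\rm in}\|_*\le C\mu$. The fixed point is analytic in $t$ and continuously differentiable in $z$, so $A$ is the unique smooth solution of (1).

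By (24), we also have $|U(z)u_{\rm in}-u_{\rm in}|\le C|\epsilon|$. Hence $|u-u_{\rm in}|\le C\mu$ and $\big|\phi(1,t)-2\pi|u_{\rm in}(t)|^2\big|\le C\mu$. We conclude that

$$|A(1,t)-F(x(t))|\le C\mu b+C\mu b^3\le C|\epsilon|b^7$$

which is (18) for $\Omega=1$. ∎
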